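\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newcommand\CC{\mathbb{C}}
\newcommand\D{\mathbb{D}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\Z{\mathcal{Z}}
\newcommand\oH{\overline{H}}
\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\PB}{PB}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\PMod}{PMod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cro}{cr}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}

\title{Representation stability for nonabelian covers of configuration space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kordek and Margalit proved that the first homology of the level 4 braid group is uniformly representation stable. This group is the intersection of the kernels of all homomorphisms from the pure braid group to $\ZZ/2$. We prove uniform representation stability in every homological degree $k$, with $\ZZ/2$ replaced by an arbitrary finite group. More generally, we treat any sequence of finite-index subgroups of the pure braid groups that is preserved by conjugation and by deletion and insertion of strands, and that contains the Brunnian braids on $d+1$ strands for some $d\geq 2$. The stable range is $n\geq 2dk$. This is optimal for $d=2$ and within a factor of two of optimal for all $d$. Without the Brunnian hypothesis the theorem is false.

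We also prove an integral theorem that makes no assumption on the index. It applies to every term of the lower central series and of the derived series of the pure braid group. For first homology its bound is optimal for every $d$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\B_n$ be the braid group and let $\PB_n$ be the pure braid group, the fundamental group of the space $X_n$ of $n$ distinct ordered points in the plane. For a finite group $G$ we set
\[
\PB_n[G]=\bigcap_{f:\PB_n\to G}\ker f .
\]
This is a finite-index normal subgroup of $\B_n$, and every finite-index subgroup of $\B_n$ contains one of this form. By a theorem of Brendle--Margalit \cite{BM}, the group $\PB_n[\ZZ/2]$ is the level 4 braid group $\B_n[4]$.

Kordek--Margalit \cite[Theorems 1.1 and 1.5]{KM} decomposed $H_1(\B_n[4];\CC)$ into irreducible representations of $\B_n/\B_n[4]$. They found that it is uniformly representation stable for $n\geq 4$ and that its dimension is a quartic polynomial in $n$. Our main result, Theorem~\ref{thm:main}, extends stability and polynomial growth to all homological degrees and all finite groups. For every nontrivial $G$ it shows that $H_k(\PB_n[G];\CC)$ is uniformly representation stable for
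\[
n\geq 2k\lfloor \log_2(3|G|)\rfloor ,
\]
and that its dimension is a polynomial in $n$ whose degree is at most the right-hand side. For $G=\ZZ/2$ and $k=1$ this number is 4.

Representation stability was introduced by Church--Farb \cite{CF}, who established it for $X_n$ itself. It has since been studied for several particular covers of configuration spaces: orbit configuration spaces, by Casto \cite{Casto} and Bibby--Gadish \cite{BG}; the Milnor fiber of the braid arrangement, by Miller--Tosteson \cite{MT}; and ordered Hurwitz spaces, with their symmetric group actions, by Himes--Miller--Wilson \cite{HMW} and Landesman--Levy \cite{LL}. Kordek--Margalit point out the lack of a general theory for covers. Their own argument rests on an explicit basis for $H_1$ and on the fact that the deck group is abelian. In our setting neither is available. What takes their place is a single condition on Brunnian braids, which we now describe.

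\subsection*{Families of subgroups}
A \emph{family} $\Gamma$ is a sequence of subgroups $\Gamma_n\leqslant\PB_n$, with $\Gamma_n$ normal in $\B_n$, such that deleting any strand carries $\Gamma_n$ into $\Gamma_{n-1}$ and inserting a trivial strand in any position carries $\Gamma_n$ into $\Gamma_{n+1}$. It has \emph{finite index} if every $\Gamma_n$ does.

A pure braid is \emph{Brunnian} if it becomes trivial when any one strand is deleted. Such braids form a subgroup $\Br_n$. For $d\geq 1$ we say that $\Gamma$ has \emph{degree at most $d$} if
\[
\Br_{d+1}\leqslant\Gamma_{d+1}.
\]
Thus $\PB_n$ has degree 1 and $\B_n[4]$ has degree 2. Proposition~\ref{prop:finite} shows that $\PB_n[G]$ has degree at most $\lfloor\log_2(3|G|)\rfloor$.

Every finite cover of $X_d$ is dominated by one coming from a finite-index family of degree at most $d$. Indeed, let $\Lambda\leqslant\PB_d$ be of finite index and normal in $\B_d$. Let $\Gamma_n$ consist of the pure braids for which, after $d$ trivial strands are appended, all $d$-strand subbraids lie in $\Lambda$. This is such a family, and $\Gamma_d\leqslant\Lambda$.

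\subsection*{Irreducible representations of the symmetry groups}
Fix a finite-index family $\Gamma$ and put $\Z_n=\B_n/\Gamma_n$. To speak of stability we need names for the irreducible complex representations of $\Z_n$ that do not depend on $n$.

Write $[n]=\{1,\dots,n\}$, and let $K_j\leqslant\PB_n$ be the kernel of the map that deletes strand $j$. We call a representation of $\Z_m$ \emph{full} if none of $K_1,\dots,K_m$ fixes a nonzero vector; we allow $m=0$. Let $\Z_{m,n-m}$ be the stabilizer of $[m]$ in $\Z_n$. Deleting the last $n-m$ strands, and remembering how they are permuted, gives a surjection $\Z_{m,n-m}\to\Z_m\times S_{n-m}$. For a partition $\lambda$ and $\ell\geq|\lambda|+\lambda_1$, let $V_\ell(\lambda)$ be the irreducible representation of $S_\ell$ attached to $(\ell-|\lambda|,\lambda_1,\lambda_2,\dots)$. For an isomorphism class $\rho$ of full irreducible representations of $\Z_m$ we set
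\[
V_n(\rho,\lambda)=\Ind_{\Z_{m,n-m}}^{\Z_n}\bigl(\rho\boxtimes V_{n-m}(\lambda)\bigr).
\]

\begin{theorem}\label{thm:class}
The $V_n(\rho,\lambda)$ form a complete list, without repetition, of the irreducible representations of $\Z_n$.
\end{theorem}

For $\B_n[4]$ this is the classification of \cite[Theorem 1.4]{KM}, with the induction there performed in two stages.

\subsection*{Statement of the main theorem}
Conjugation makes $H_k(\Gamma_n;\CC)$ a representation of $\Z_n$, and adding a last strand gives an equivariant map $\varphi_n:H_k(\Gamma_n;\CC)\to H_k(\Gamma_{n+1};\CC)$. As in \cite{CF,KM}, the sequence is \emph{uniformly representation stable for $n\geq N$} if in this range
\begin{enumerate}
\item $\varphi_n$ is injective,
\item the $\Z_{n+1}$-translates of the image of $\varphi_n$ span its target, and
\item the multiplicity of each $V_n(\rho,\lambda)$ does not depend on $n$.
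\end{enumerate}
The multiplicity is taken to be 0 when $V_n(\rho,\lambda)$ is undefined.

\begin{theorem}\label{thm:main}
Let $d\geq 2$, let $k\geq0$, and let $\Gamma$ be a finite-index family of degree at most $d$. The sequence of $\Z_n$-representations $H_k(\Gamma_n;\CC)$ is uniformly representation stable for $n\geq 2dk$. Moreover, there is a polynomial of degree at most $2dk$ that equals $\dim H_k(\Gamma_n;\CC)$ for all $n\geq 0$.
\end{theorem}

\begin{corollary}\label{cor:G}
For every nontrivial finite group $G$, the conclusions of Theorem~\ref{thm:main} hold for $\PB_n[G]$ with $d=\lfloor\log_2(3|G|)\rfloor$.
\end{corollary}

When $G=\ZZ/2$ the range is $n\geq4k$. This is the range predicted in \cite[Conjecture 1.10]{KM} for the part of the cohomology generated in degree 1. Unlike Kordek--Margalit, we do not compute the stable multiplicities; Theorem~\ref{thm:main} reduces their computation to the single group $\Gamma_{2dk}$.

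\subsection*{Integral homology and infinite covers}
For any family $\Gamma$ and any commutative ring $R$, let $\oH_k(\Gamma_n;R)$ consist of the classes in $H_k(\Gamma_n;R)$ that are killed by each of the $n$ deletion maps. It is a formal matter (Lemma~\ref{lem:split}) that
\begin{equation}\label{eq:split}
H_k(\Gamma_n;R)\cong\bigoplus_{a\geq0}\oH_k(\Gamma_a;R)^{\oplus\binom na}.
\end{equation}
The substance of Theorem~\ref{thm:main} is that only boundedly many $a$ contribute. This remains true over $\ZZ$ and for infinite covers.

\begin{theorem}\label{thm:int}
Let $\Gamma$ be a family of degree at most $d$, of any index.
\begin{enumerate}
\item We have $\oH_1(\Gamma_n;\ZZ)=0$ for $n>2d$.
\item For every $k$ we have $\oH_k(\Gamma_n;\ZZ)=0$ for $n>dk(d+k)$.
\end{enumerate}
\end{theorem}

Let $\gamma_d\PB_n$ and $\PB_n^{(\ell)}$ denote the terms of the lower central and derived series, indexed so that $\gamma_1\PB_n=\PB_n^{(0)}=\PB_n$.

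\begin{corollary}\label{cor:series}
The family $\gamma_d\PB_n$ has degree at most $d$, and the family $\PB_n^{(\ell)}$ has degree at most $2^\ell$. Hence Theorem~\ref{thm:int} applies to both, and Theorem~\ref{thm:main} applies to every finite-index family that contains one of them.
\end{corollary}

\subsection*{Lower bounds}
Our last theorem shows that the bounds must grow with $d$, and that the hypothesis of finite degree cannot be dropped.

\begin{theorem}\label{thm:lower}
The following statements hold.
\begin{enumerate}
\item For each $d\geq2$ there is a finite-index family of degree at most $d$ such that $\oH_k(\Gamma_{(d+2)k};\CC)\neq0$ for all $k\geq 1$. Its stable range does not begin before $n=(d+2)k$.
\item For all $d,k\geq1$ we have $\oH_k(\gamma_d\PB_{2dk};\ZZ)\neq0$.
\item There is a finite-index family with $\dim H_1(\Gamma_n;\CC)\geq2^n-n-1$ for all $n$. Its first homology is not uniformly representation stable.
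\end{enumerate}
\end{theorem}

So Theorem~\ref{thm:main} is sharp for $d=2$, and Theorem~\ref{thm:int}(1) is sharp for every $d$. We have not determined the optimal bounds in the remaining cases.

\begin{question}
For $d\geq3$, where between $(d+2)k$ and $2dk$ is the optimal range in Theorem~\ref{thm:main}? Can $dk(d+k)$ be replaced by $2dk$ in Theorem~\ref{thm:int}(2)?
\end{question}

\subsection*{Outline of the paper}
Section~\ref{sec:brun} collects what we need about Brunnian braids. Section~\ref{sec:ann} contains the main tool, Theorem~\ref{thm:ann}. There we represent each $k$-dimensional homology class by a cycle whose terms each single out at most $2k$ strands. Given $2k+1$ suitably ordered disjoint sets of strands, each term misses one of them, and this yields an element of the group ring that annihilates the homology.

Theorem~\ref{thm:class} is proved in Section~\ref{sec:rep}. In Section~\ref{sec:stab} we find such sets of strands by a greedy procedure, one irreducible constituent at a time, and deduce Theorem~\ref{thm:main}. Section~\ref{sec:int} replaces the passage to constituents with a spectral sequence argument and proves Theorem~\ref{thm:int}. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower} by iterating a double cover construction from \cite{KM}.

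\section{Brunnian braids and cross effects}\label{sec:brun}

In this section we show that the degree of a family controls every $\Gamma_n$, we bound the degree of $\PB_n[G]$, and we establish \eqref{eq:split}.

\subsection{Deleting strands}
We regard $\B_n$ as the mapping class group of a disk $\D_n$ with $n$ marked points, and we write $T_{ij}=T_{ji}$ for the Artin generators of $\PB_n$. Commutators are $[x,y]=xyx^{-1}y^{-1}$, and $I(K)$ is the augmentation ideal of $\ZZ K$. For $E\subseteq[n]$ let $\PB_E$ be generated by the $T_{ij}$ with $i,j\in E$. It is the pure mapping class group of a subdisk whose set of marked points is $E$. We identify $\PB_{[m]}$ with $\PB_m$.

Let $e_j$ be the endomorphism of $\PB_n$ that deletes strand $j$ and reinserts it as a trivial strand. It kills $T_{ab}$ if $j\in\{a,b\}$ and fixes $T_{ab}$ otherwise. The following facts are standard; see \cite[Chapter 1]{Birman} and \cite[Section 1]{Stanford}.
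\begin{enumerate}
\item[(B1)] The $e_j$ are commuting idempotents, and $K_j=\ker e_j$ is free on the $T_{aj}$ with $a\neq j$. The product of the $e_j$ with $j\in E$ is a retraction onto $\PB_{[n]\setminus E}$ with kernel $\prod_{j\in E}K_j$.
\item[(B2)] If $E$ is an interval, then $\PB_E$ commutes with $\PB_{[n]\setminus E}$.
\item[(B3)] If $b\in\B_n$ induces the permutation $\sigma$, then $bK_jb^{-1}=K_{\sigma(j)}$, and $b\PB_Eb^{-1}$ is conjugate in $\PB_n$ to $\PB_{\sigma(E)}$.
\end{enumerate}
For nonempty $E$ we define
\[
K_E=\bigcap_{j\in E}K_j\qquad\text{and}\qquad \Br_E=K_E\cap\PB_E .
\]
Thus $K_E$ is normal in $\PB_n$, and $\Br_E$ is a copy of $\Br_{|E|}$. We abbreviate $E\cup\{j\}$ to $E\cup j$. We will often use that
\begin{equation}\label{eq:diff}
[K_E,K_j]\leqslant K_{E\cup j}\qquad\text{and}\qquad x\,e_j(x)^{-1}\in K_{E\cup j}\ \text{ for }x\in K_E .
\end{equation}

\subsection{Normal generation}
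Generating sets for $K_E$ consisting of iterated commutators were given by Stanford \cite{Stanford}; see also Bardakov--Mikhailov--Vershinin--Wu \cite{BMVW}. We prove the variant that we need.

\begin{lemma}\label{lem:normal}
Suppose $|E|\geq2$. Then $K_E$ is the normal closure of $\Br_E$ in $\PB_n$, and $K_{E\cup j}=[K_E,K_j]$ for $j\notin E$.
\end{lemma}

\begin{proof}
If $E=\{a,j\}$, then $e_a$ kills the basis element $T_{aj}$ of $K_j$ and fixes the others. So $K_E$ is normally generated by $T_{aj}$. Assume now that the first statement holds for $E$, and let $j\notin E$. Let $M$ be the normal closure of $\Br_{E\cup j}$. It suffices to prove
\[
K_{E\cup j}\leqslant[K_E,K_j]\leqslant M,
\]
since $M\leqslant K_{E\cup j}$. By (B3) we may assume that $E$ is an interval.

Let $z\in\Br_E$. The commutator $[z,T_{aj}]$ lies in $\Br_{E\cup j}$ if $a\in E$, and it is trivial by (B2) if $a\notin E$. So $z$ centralizes the normal subgroup $K_j$ modulo $M$. The same is then true of all conjugates of $z$, which gives the second inclusion.

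For the first, consider a generator $x=hzh^{-1}$ of $K_E$, with $z\in\Br_E$. Put $u=h\,e_j(h)^{-1}\in K_j$. Since $e_j(z)=z$ we have $x=u\,e_j(x)u^{-1}$, and so $x\equiv e_j(x)$ modulo $[K_E,K_j]$. This congruence passes to products, so it holds for every $x\in K_E$. When $x\in K_{E\cup j}$ its right-hand side is trivial.
\end{proof}

In particular, if $\Gamma$ is a family of degree at most $d$, then
\begin{equation}\label{eq:deg}
K_E\leqslant\Gamma_n\quad\text{for all $n$ and all $E\subseteq[n]$ with }|E|>d.
\end{equation}

\subsection{Finite quotients}
Any homomorphism $\PB_n\to\PB_m$ takes $\PB_n[G]$ into $\PB_m[G]$, so these groups form a family. It has finite index because $\PB_n$ is finitely generated. The next proposition reduces Corollary~\ref{cor:G} to Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:finite}
The family $\PB_n[G]$ has degree at most $\lfloor\log_2(3|G|)\rfloor$.
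\end{proposition}

\begin{proof}
Suppose that $f:\PB_n\to G$ is nontrivial on $\Br_n$. We must show that $2^n\leq3|G|$. This is clear for $n=2$, so let $n\geq3$. Every $K_E$ contains $\Br_n$. By Lemma~\ref{lem:normal}, therefore, $f(\Br_E)\neq1$ whenever $|E|=3$. Since $\Br_3\leqslant[\PB_3,\PB_3]$, each such $f(\PB_E)$ is nonabelian. In particular $|f(\PB_3)|\geq6$, which settles the case $n=3$.

Suppose that $f(\PB_m)=f(\PB_{m+1})$ for some $m$ with $3\leq m\leq n-2$. The element $f(T_{m+1,m+2})$ centralizes $f(\PB_m)$, so it commutes with $f(T_{m,m+1})$. These two twists generate $\PB_{\{m,m+1,m+2\}}$ modulo its center. That group then has abelian image, a contradiction. Hence $|G|\geq|f(\PB_{n-1})|\geq6\cdot2^{n-4}$ for $n\geq4$, as required.
\end{proof}

\subsection{Cross effects}
We call a subgroup $\Lambda\leqslant\PB_n$ \emph{cubical} if it is normal in $\PB_n$ and $e_j(\Lambda)\leqslant\Lambda$ for all $j$. Each term of a family is cubical, as is each $K_E$. So is any product of cubical subgroups.

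Unless stated otherwise, homology has coefficients in an arbitrary commutative ring. If $\Lambda$ is cubical, then $\PB_n/\Lambda$ acts on $H_k(\Lambda)$, and the $e_j$ act as commuting idempotents. For $A\subseteq[n]$ we define the \emph{cross effect}
\[
\cro_AH_k(\Lambda)=\{x\in H_k(\Lambda)\mid e_j(x)=0\text{ for all }j\in A\}.
\]
It is the image of the idempotent $\prod_{j\in A}(1-e_j)$. The identity $e_j(gx)=e_j(g)e_j(x)$ shows that it is a $\PB_n$-submodule and that
\begin{equation}\label{eq:raise}
I(K_E)\cro_AH_k(\Lambda)\subseteq\cro_{A\cup E}H_k(\Lambda).
\end{equation}
For a family we have $\oH_k(\Gamma_n)=\cro_{[n]}H_k(\Gamma_n)$, since insertion of a strand is split injective. The next lemma allows us to relabel strands freely.

\begin{lemma}\label{lem:relabel}
Let $\Lambda$ be cubical and let $b\in\B_n$ induce $\sigma$. Then $b\Lambda b^{-1}$ is cubical, and conjugation by $b$ takes $\cro_AH_k(\Lambda)$ onto $\cro_{\sigma(A)}H_k(b\Lambda b^{-1})$.
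\end{lemma}

\begin{proof}
Write $c_b$ for conjugation by $b$, and let $i=\sigma(j)$. By (B3), the map $c_be_jc_b^{-1}$ is a retraction with kernel $K_i$ and image $g\PB_{[n]\setminus\{i\}}g^{-1}$ for some $g\in\PB_n$. By (B1) we may take $g\in K_i$. Then $c_ge_i$ is a retraction with the same kernel and image, so $c_be_jc_b^{-1}=c_ge_i$. Both statements follow, because $c_g$ restricts to an automorphism of $b\Lambda b^{-1}$.
\end{proof}

The following decomposition is the analogue for families of the structure theorem for FI$\sharp$-modules of Church--Ellenberg--Farb \cite{CEF}. A version for braided coefficient systems is due to Palmer \cite{Palmer}.

\begin{lemma}\label{lem:split}
For any family $\Gamma$ the isomorphism \eqref{eq:split} holds. If $\oH_k(\Gamma_n)=0$, then $H_k(\Gamma_n)$ is spanned by the $\B_n$-translates of $H_k(\Gamma_{n-1})$. If $\Gamma$ has finite index, then as $\Z_n$-representations
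\[
H_k(\Gamma_n;\CC)\cong\bigoplus_{a\leq n}\Ind_{\Z_{a,n-a}}^{\Z_n}\bigl(\oH_k(\Gamma_a;\CC)\boxtimes\CC\bigr).
\]
\end{lemma}

\begin{proof}
Let $M_A\subseteq H_k(\Gamma_n)$ be the summand on which $e_j=0$ for $j\in A$ and $e_j=1$ for $j\notin A$. Then $H_k(\Gamma_n)=\bigoplus_AM_A$. The product of the $e_j$ with $j\notin A$ retracts $\Gamma_n$ onto $\Gamma_n\cap\PB_A\cong\Gamma_{|A|}$, and this identifies $M_A$ with $\oH_k(\Gamma_{|A|})$. The first statement follows, and with (B3) so does the second.

For the third, filter $H_k(\Gamma_n;\CC)$ by
\[
W_a=\bigoplus_{|A|\geq a}M_A=\sum_{|A|=a}\cro_AH_k(\Gamma_n;\CC).
\]
By Lemma~\ref{lem:relabel}, the group $\Z_n$ permutes the terms of the last sum transitively. Their images in $W_a/W_{a+1}$ form a direct sum. So this quotient is induced from the image of the term $A=[a]$. Deleting the last $n-a$ strands identifies that image with $\oH_k(\Gamma_a;\CC)$, equivariantly with respect to $\Z_{a,n-a}\to\Z_a$. The filtration splits because $\Z_n$ is finite.
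\end{proof}

\section{An annihilation theorem}\label{sec:ann}

Let $\Lambda\leqslant\PB_n$ be cubical. A sequence $E_1,\dots,E_r$ of disjoint nonempty subsets of $[n]$ is \emph{triangular} for $\Lambda$ if
\[
K_{E_i\cup w}\leqslant\Lambda\quad\text{for all $i$ and all }w\in E_{i+1}\cup\dots\cup E_r .
\]
Nothing is required of $K_{E_i\cup w}$ for other $w$. This section is devoted to the following theorem.

\begin{theorem}\label{thm:ann}
Let $E_1,\dots,E_r$ be triangular for $\Lambda$, and let $U$ be the union of those $E_i$ that have one element. If $r>2k$, then
\[
\Bigl(\,\prod_{|E_i|\geq2}I(K_{E_i})\Bigr)\cro_UH_k(\Lambda)=0 .
\]
\end{theorem}

The starting point is the familiar fact that a mapping class fixes homology classes supported away from it, as used for instance by Putman \cite{Putman}. Our classes need not have small support. We first prove a substitute that holds term by term at the level of chains.

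\subsection{A normal form for cycles}
Let $\mathcal B(G)$ be the homogeneous bar resolution of a group $G$, so that $\mathcal B_k(G)=\ZZ[G^{k+1}]$. The homology of $\Lambda$ is computed by the $\Lambda$-coinvariants of $\mathcal B(\PB_n)$, which have as a basis the orbits $\Lambda(g_0,\dots,g_k)$. An endomorphism of $\PB_n$ that preserves $\Lambda$ acts on these orbits coordinatewise, and this action induces the usual map on $H_k(\Lambda)$.

Let $F_w=K_w\cap\PB_w$, the free group on the $T_{aw}$ with $a<w$. Then $\PB_w=F_w\rtimes\PB_{w-1}$. For $Y\subseteq[n]$ let $F_Y$ be the subgroup generated by the $F_w$ with $w\in Y$.

\begin{lemma}\label{lem:form}
Every class in $H_k(\Lambda)$ is represented by a linear combination of orbits
\[
\Lambda(gp_0,\dots,gp_k),
\]
for each of which there is a set $Y$ with $|Y|\leq2k$, with $g\in F_Y$, and with $p_0,\dots,p_k\in\PB_Y$.
\end{lemma}

\begin{proof}
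We proceed in three steps.

\smallskip\noindent\emph{Step 1: a small resolution.}
The construction is a form of the Cohen--Suciu resolution for iterated semidirect products of free groups \cite{CS}. The group $\PB_n$ acts on $\PB_w/\PB_{w-1}$ through the retraction $e_{w+1}\cdots e_n$. We identify this set with $F_w$. Then $F_v$ acts on it by conjugation if $v<w$, by left translation if $v=w$, and trivially if $v>w$.

Let $\Pi\leqslant\PB_n$ be any subgroup preserved by all of the $e_j$, and let $\Pi_w=\Pi\cap F_w$. Then $\Pi$ is the iterated semidirect product of the free groups $\Pi_w$, and its action on $F_w$ preserves $\Pi_w$. We let $\Pi$ act diagonally on
\[
L(\Pi)=\bigotimes_{w=1}^n\bigl(I(\Pi_w)\hookrightarrow\ZZ\Pi_w\bigr),
\]
where each factor is a complex in degrees 1 and 0. By the K\"unneth theorem this is a resolution of $\ZZ$. It is a subcomplex of $L(\PB_n)$.

Choose a free basis for each $\Pi_w$. A \emph{cell} is a tensor $c_1\otimes\dots\otimes c_n$ in which each $c_w$ is either $1$, in degree 0, or $x-1$, in degree 1, with $x$ a basis element of $\Pi_w$. We claim that the cells form a $\ZZ\Pi$-basis of $L(\Pi)$. Write $L(\Pi)=L'\otimes L''$, where $L''$ is the last factor. By induction $L'$ is free over $\Pi'=\Pi\cap\PB_{n-1}$ on its cells $c'$. Therefore
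\[
L(\Pi)=\bigoplus_{c'}\bigoplus_{h\in\Pi'}hc'\otimes L''=\bigoplus_{c'}\bigoplus_{h\in\Pi'}h(c'\otimes L'').
\]
The group $\Pi_n$ fixes each $c'$, and $L''$ is free over $\Pi_n$ on $1$ and the elements $x-1$. The claim follows.

\smallskip\noindent\emph{Step 2: comparison with the bar resolution.}
For $\Pi=\PB_n$ we use the bases $\{T_{aw}\}_{a<w}$. A $k$-cell $c$ has $k$ factors of the form $T_{aw}-1$. Let $Y(c)$ be the set of all indices $a$ and $w$ that occur in them, so that $|Y(c)|\leq2k$. The group $\PB_Y\cap F_w$ is generated by those $T_{aw}$ with $a<w$ and $a,w\in Y$. By Step 1, then, $L(\PB_Y)$ is the $\ZZ\PB_Y$-span of the cells with $Y(c)\subseteq Y$.

We construct a $\PB_n$-equivariant, augmentation-preserving chain map
\[
\theta:L(\PB_n)\to\mathcal B(\PB_n)\qquad\text{with}\qquad\theta(c)\in\mathcal B(\PB_{Y(c)})\ \text{ for each cell }c.
\]
Send the 0-cell to $(1)$. If $c$ is a cell of positive degree, then $\partial c$ lies in $L(\PB_{Y(c)})$. By induction $\theta(\partial c)$ is a cycle in the augmented bar resolution of $\PB_{Y(c)}$. That complex is exact, so we may choose $\theta(c)$ in it.

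\smallskip\noindent\emph{Step 3: cycles for $\Lambda$.}
The restriction of $\theta$ to $L(\Lambda)$ is a map of free $\ZZ\Lambda$-resolutions of $\ZZ$. Hence every class in $H_k(\Lambda)$ is represented by a linear combination of the images of the $k$-cells of $L(\Lambda)$. Let $c'$ be such a cell, and let $J$ be the set of positions of its $k$ factors of degree 1.

The group $F_J$ is preserved by the $e_j$ and is the product of the $F_w$ with $w\in J$. So $F_J\cap F_w$ equals $F_w$ for $w\in J$ and is trivial otherwise. In particular $c'\in L(F_J)$. By Step 1, it is a linear combination of elements $gc$, where $g\in F_J$ and $c$ is a $k$-cell of $L(\PB_n)$ whose factors of degree 1 are in the positions $J$. Since $J\subseteq Y(c)$, every term of $\theta(gc)=g\theta(c)$ has the required form with $Y=Y(c)$.
\end{proof}

\subsection{Commuting endomorphisms}
We now combine Lemmas~\ref{lem:normal} and~\ref{lem:form}.

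\begin{proof}[Proof of Theorem~\ref{thm:ann}]
Let $E_0$ be the complement of $E_1\cup\dots\cup E_r$. By Lemma~\ref{lem:relabel} we may assume that $E_0,E_1,\dots,E_r$ are consecutive intervals, in this order.

For $1\leq i\leq r$ we choose an endomorphism $\phi_i$ of $\PB_n$. If $E_i=\{j\}$, let $\phi_i=e_j$. If $|E_i|\geq2$, let $\phi_i$ be conjugation by an arbitrary $z_i\in\Br_{E_i}$. Each $\phi_i$ preserves $\Lambda$ and fixes $\PB_{[n]\setminus E_i}$ pointwise. Together with (B1), this implies that the $\phi_i$ commute. We first claim that
\begin{equation}\label{eq:phi}
(1-\phi_1)\cdots(1-\phi_r)=0\quad\text{on }H_k(\Lambda).
\end{equation}

Consider an orbit $\Lambda(gp_0,\dots,gp_k)$ and a set $Y$ as in Lemma~\ref{lem:form}. Since $r>2k$, some $E_i$ with $i\geq1$ is disjoint from $Y$. Then $\phi_i$ fixes $p_0,\dots,p_k$. Let $w\in Y$ and $f\in F_w$. If $w$ precedes $E_i$, then $f\in\PB_w$ is fixed by $\phi_i$. If $w$ follows $E_i$, then $f\phi_i(f)^{-1}$ lies in $K_{E_i\cup w}$ by \eqref{eq:diff}, and hence in $\Lambda$ by triangularity. Since $\Lambda$ is normal, it follows that $\phi_i(g)\in\Lambda g$. So $\phi_i$ fixes the orbit. The factors in \eqref{eq:phi} commute on chains, so their product kills the orbit. This proves the claim.

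It remains to pass from $\Br_{E_i}$ to $K_{E_i}$. Discard the one-element sets and renumber the others $E_1,\dots,E_s$, keeping their order. For $0\leq i\leq s$ consider the $\PB_n$-submodule
\[
W_i=I(K_{E_{i+1}})\cdots I(K_{E_s})\cro_UH_k(\Lambda).
\]
We show by downward induction on $i$ that $(z_1-1)\cdots(z_i-1)W_i=0$ for all choices of $z_l\in\Br_{E_l}$. The case $i=s$ is \eqref{eq:phi}, and the case $i=0$ is the theorem.

Assume the statement for some $i\geq1$, and put $y=(z_1-1)\cdots(z_{i-1}-1)$. Since $W_i$ is a submodule, the elements $z\in\PB_n$ with $y(z-1)W_i=0$ form a subgroup $P$. Let $N=\prod_{w\in E_i}K_w$. By \eqref{eq:diff} and triangularity, $N$ commutes with $z_1,\dots,z_{i-1}$ modulo $\Lambda$. So for $h\in N$ and $z_i\in\Br_{E_i}$ we have
\[
y(hz_ih^{-1}-1)W_i=hy(z_i-1)h^{-1}W_i=0 .
\]
Now $\PB_n=N\cdot\PB_{[n]\setminus E_i}$ by (B1), and the second factor centralizes $\Br_{E_i}$ by (B2). Thus $P$ contains every $\PB_n$-conjugate of $\Br_{E_i}$. By Lemma~\ref{lem:normal} it contains $K_{E_i}$. This says that $yW_{i-1}=0$, and the induction is complete.
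\end{proof}

\section{Representation theory of the symmetry groups}\label{sec:rep}

In this short section we prove Theorem~\ref{thm:class}. The \emph{support} of an irreducible representation $V$ of $\PB_n$ is the set of $j$ for which $K_j$ acts nontrivially. Since $K_j$ is normal, it fixes no nonzero vector of $V$ when $j$ is in the support.

\begin{proof}[Proof of Theorem~\ref{thm:class}]
For a representation $W$ of $\Z_n$, let $W^A$ be the sum of its irreducible $\PB_n$-subrepresentations with support $A$. Then $W=\bigoplus_AW^A$, and by (B3) a braid inducing $\sigma$ takes $W^A$ to $W^{\sigma(A)}$. Hence
\[
W\cong\bigoplus_{m\leq n}\Ind_{\Z_{m,n-m}}^{\Z_n}W^{[m]} .
\]
Deleting the last $n-m$ strands maps $\Gamma_n$ onto $\Gamma_m$. So by (B1) the kernel of $\Z_{m,n-m}\to\Z_m\times S_{n-m}$ is the image of $K_{m+1}\cdots K_n$. This kernel acts trivially on $W^{[m]}$. Thus $W^{[m]}$ is a representation of $\Z_m\times S_{n-m}$ whose restriction to $\Z_m$ is full.

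Conversely, let $M$ be any such representation and let $W$ be induced from $M$. The translates of $M$ by distinct cosets have distinct supports, all of size $m$. So $W$ determines $m$ and $M=W^{[m]}$ when $M\neq0$, and every subrepresentation of $W$ is induced from a subrepresentation of $M$. The irreducible $W$ therefore correspond bijectively to the pairs $(m,M)$ with $M$ irreducible. These $M$ are exactly the $\rho\boxtimes V_{n-m}(\lambda)$.
\end{proof}

\section{Representation stability}\label{sec:stab}

We now prove Theorem~\ref{thm:main}. We first restrict the constituents of $\oH_k(\Gamma_n;\CC)$, and then express the multiplicities in $H_k(\Gamma_n;\CC)$ in terms of these constituents.

\subsection{Bounding the support}
The next proposition is where the degree of the family enters.

\begin{proposition}\label{prop:support}
Let $\Gamma$ be a finite-index family of degree at most $d$. If $\oH_k(\Gamma_n;\CC)$ contains an irreducible $\PB_n$-representation $V$ whose support has $m$ elements, then
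\[
\frac md+(n-m)\leq2k .
\]
\end{proposition}

\begin{proof}
Call a nonempty set $E\subseteq[n]$ \emph{active} if $K_E$ acts nontrivially on $V$, and \emph{inactive} otherwise. Active sets lie in the support of $V$, and by \eqref{eq:deg} they have at most $d$ elements. Each one-element subset of the support is active.

Let $E_1$ be a maximal active set, let $E_2$ be maximal among the active sets disjoint from $E_1$, and continue in this way until the support is exhausted. Then append the $n-m$ remaining elements of $[n]$ as one-element sets. We obtain a sequence $E_1,\dots,E_r$ with $r\geq m/d+(n-m)$. By construction, $E_i\cup w$ is inactive whenever $w$ lies in a later set. So the sequence is triangular for the cubical subgroup
\[
\Lambda=\Gamma_n\prod_{E\text{ inactive}}K_E .
\]

Since $\Lambda/\Gamma_n$ is finite, the map $H_k(\Gamma_n;\CC)\to H_k(\Lambda;\CC)$ is the projection to the $\Lambda/\Gamma_n$-coinvariants, and it is injective on the invariants. As $\Lambda$ acts trivially on $V$, the map is injective on $V$. It commutes with $\PB_n$ and with the $e_j$, so it embeds $V$ in $\cro_{[n]}H_k(\Lambda;\CC)$.

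Each $E_i$ with at least two elements is active. So $I(K_{E_i})V$ is a nonzero submodule of $V$, and hence equals $V$. The product of these ideals therefore does not annihilate $V$. By Theorem~\ref{thm:ann} we have $r\leq2k$.
\end{proof}

\subsection{Multiplicities}
Let $\Gamma$ be any finite-index family, and fix $k$. For a partition $\mu$ of $t$, let $S^\mu$ be the corresponding irreducible representation of $S_t$. For a full irreducible representation $\rho$ of $\Z_m$, let $b_{\rho,\mu}$ be the multiplicity of $\Ind_{\Z_{m,t}}^{\Z_{m+t}}(\rho\boxtimes S^\mu)$ in $\oH_k(\Gamma_{m+t};\CC)$.

\begin{lemma}\label{lem:mult}
The multiplicity of $V_n(\rho,\lambda)$ in $H_k(\Gamma_n;\CC)$ is the sum of the $b_{\rho,\mu}$ over all $\mu$ with
\[
\mu_1\geq\lambda_1\geq\mu_2\geq\lambda_2\geq\cdots\qquad\text{and}\qquad n\geq m+|\lambda|+\mu_1 .
\]
In particular, if $a\geq1$ and $\oH_k(\Gamma_a;\CC)\neq0$, then some multiplicity is larger for $n=a$ than for $n=a-1$.
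\end{lemma}

\begin{proof}
Decompose each $\oH_k(\Gamma_a;\CC)$ by Theorem~\ref{thm:class} and insert the result into Lemma~\ref{lem:split}. By induction in stages, each constituent labeled by $(\rho,\mu)$ with $m+t\leq n$ contributes
\[
\Ind_{\Z_{m,n-m}}^{\Z_n}\Bigl(\rho\boxtimes\Ind_{S_t\times S_{n-m-t}}^{S_{n-m}}(S^\mu\boxtimes\CC)\Bigr).
\]
By Pieri's rule, the inner induced representation is the sum of the $V_{n-m}(\lambda)$ with $n-m-|\lambda|\geq\mu_1\geq\lambda_1\geq\mu_2\geq\cdots$, each occurring once. These inequalities force $m+t\leq n$, and the formula follows.

The formula is nondecreasing in $n$. For $\lambda=(\mu_2,\mu_3,\dots)$, the term $b_{\rho,\mu}$ first appears when $n=m+t$. This gives the last statement.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $b_{\rho,\mu}\neq0$, with $m$ and $t$ as above. Then $\oH_k(\Gamma_{m+t};\CC)$ has an irreducible $\PB_{m+t}$-subrepresentation with support $[m]$. Since $d\geq2$, Proposition~\ref{prop:support} gives
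\[
m+2t\leq m+dt\leq2dk .
\]
In particular $\oH_k(\Gamma_a;\CC)=0$ for $a>2dk$. By \eqref{eq:split},
\[
\dim H_k(\Gamma_n;\CC)=\sum_{a\leq2dk}\dim\oH_k(\Gamma_a;\CC)\binom na
\]
for all $n$. The coefficients are finite because $\Gamma_a$ has finite index in $\PB_a$.

We turn to the three conditions for stability. Deleting the last strand gives a left inverse to $\varphi_n$, so $\varphi_n$ is injective. For $n\geq2dk$ we have $\oH_k(\Gamma_{n+1};\CC)=0$, so the second condition follows from Lemma~\ref{lem:split}. Finally, the first condition on $\mu$ in Lemma~\ref{lem:mult} implies $|\lambda|\leq t$. When $b_{\rho,\mu}\neq0$ we thus have $m+|\lambda|+\mu_1\leq m+2t\leq2dk$. So the condition involving $n$ is automatic for $n\geq2dk$, and the multiplicities are constant in that range.
\end{proof}

\section{Integral homology}\label{sec:int}

Here we prove Theorem~\ref{thm:int} and Corollary~\ref{cor:series}. All homology in this section has integer coefficients. We can no longer isolate an irreducible constituent. Instead we enlarge the group by one $K_E$ at a time, and the following lemma records what is lost at each step.

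\begin{lemma}\label{lem:step}
Let $\Lambda$ be cubical. Let $E$ and $U$ be disjoint subsets of $[n]$, with $E$ nonempty and $K_{E\cup j}\leqslant\Lambda$ for all $j\in U$. If $\cro_UH_q(\Lambda)=0$ for all $q<k$, then
\[
\cro_UH_k(\Lambda)\to\cro_UH_k(\Lambda K_E)
\]
is surjective with kernel $I(K_E)\cro_UH_k(\Lambda)$.
\end{lemma}

\begin{proof}
Let $Q=\Lambda K_E/\Lambda$. Each $e_j$ acts on the Hochschild--Serre spectral sequence of $\Lambda\to\Lambda K_E\to Q$. For $j\in U$ it induces the identity on $Q$, by \eqref{eq:diff}. The idempotent $\prod_{j\in U}(1-e_j)$ therefore splits off a spectral sequence
\[
H_p\bigl(Q;\cro_UH_q(\Lambda)\bigr)\Longrightarrow\cro_UH_{p+q}(\Lambda K_E).
\]
The rows with $q<k$ vanish. So the edge map identifies $\cro_UH_k(\Lambda K_E)$ with the $Q$-coinvariants of $\cro_UH_k(\Lambda)$.
\end{proof}

We say that $\Lambda$ has \emph{degree at most $d$ on $A$} if $K_E\leqslant\Lambda$ for all $E\subseteq A$ with $|E|>d$. By \eqref{eq:deg}, this holds for $\Lambda=\Gamma_n$ and $A=[n]$ in the setting of Theorem~\ref{thm:int}.

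\subsection{First homology}
In degree 1 we obtain the optimal bound from Lemma~\ref{lem:normal}.

\begin{proof}[Proof of Theorem~\ref{thm:int}(1)]
Let $n>2d$. We prove that $\cro_{[n]}H_1(\Lambda)=0$ for every cubical $\Lambda$ of degree at most $d$ on $[n]$. We induct on the number of sets $E$ with $|E|\geq2$ and $K_E\not\leqslant\Lambda$. If there are none, then $\Lambda=\PB_n$. In this case the statement holds because each $T_{ab}$ is fixed by some $e_j$.

Otherwise choose a maximal such $E$, and relabel so that it is an interval. Its complement $U$ has more than $d$ elements, so $K_U\leqslant\Lambda$. By maximality, $K_{E\cup j}\leqslant\Lambda$ for $j\in U$. Also $\cro_UH_0(\Lambda)=0$, since the $e_j$ act as the identity on $H_0$. Lemma~\ref{lem:step} and the inductive hypothesis for $\Lambda K_E$ give
\[
\cro_{[n]}H_1(\Lambda)\subseteq I(K_E)\cro_UH_1(\Lambda).
\]
It remains to show that $K_E$ acts trivially on $\cro_UH_1(\Lambda)$.

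The operator $1-e_j$ takes the class of $x\in\Lambda$ to the class of $x\,e_j(x)^{-1}$. By \eqref{eq:diff}, every element of $\cro_UH_1(\Lambda)$ is thus the class of an element of $K_U$. By Lemma~\ref{lem:normal}, the classes of the elements of $\Br_U\leqslant\Lambda$ generate $\cro_UH_1(\Lambda)$ as a $\PB_n$-module.

Applying the $e_j$ with $j\in U$ to an element of $K_E$ produces an element of $\Br_E$, and by \eqref{eq:diff} the two are congruent modulo $\Lambda$. Since $\Br_E$ commutes with $\Br_U$, the group $K_E$ fixes our generators. Being normal, it acts trivially on the module that they generate.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
Both series are preserved by all homomorphisms, so their terms form families. Lemma~\ref{lem:normal} gives $K_E\leqslant\gamma_{|E|-1}\PB_n$ for $|E|\geq2$, which is the first assertion (it also follows from \cite[Corollary 2.3]{Stanford}). Now let $\Gamma$ have degree at most $d$. Each element of $\Br_{2d+1}$ lies in $\Gamma_{2d+1}$ and defines a class in $\oH_1(\Gamma_{2d+1})$, which vanishes by Theorem~\ref{thm:int}(1). So the family $[\Gamma_n,\Gamma_n]$ has degree at most $2d$. The assertion about the derived series follows by induction.
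\end{proof}

\subsection{Higher homology}
In higher degrees we extract $2k$ disjoint sets of strands and appeal to Theorem~\ref{thm:ann}.

\begin{proof}[Proof of Theorem~\ref{thm:int}(2)]
Put $D(d,k)=dk(d+k)$. We prove by induction on $d+k$ that
\[
\cro_AH_k(\Lambda)=0
\]
whenever $\Lambda$ is cubical of degree at most $d$ on $A$ and $|A|>D(d,k)$. For $k=0$ this holds because $A$ is nonempty. For $d=1$ the one-element subsets of $A$ form a triangular sequence of length greater than $k(k+1)\geq2k$, so Theorem~\ref{thm:ann} applies.

Let $d\geq2$ and $k\geq1$, and put $g=D(d,k)-(2k-1)d$. We have
\[
D(d,k)-D(d,k-1)=d(d+2k-1)\quad\text{and}\quad D(d,k)-D(d-1,k)=k(2d+k-1).
\]
Hence $g\geq D(d,k-1)+2d$ and $g\geq D(d-1,k)$. We claim that for every $A'\subseteq A$ with $|A'|>g$,
\begin{equation}\label{eq:extract}
\cro_{A'}H_k(\Lambda)=\sum_{E\subseteq A',\ |E|=d}I(K_E)\cro_{A'\setminus E}H_k(\Lambda).
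\end{equation}

The right-hand side is contained in the left by \eqref{eq:raise}. For the converse, list the $d$-element subsets of $A'$ as $E_1,\dots,E_N$. Set $\Lambda_0=\Lambda$ and $\Lambda_t=\Lambda_{t-1}K_{E_t}$. All of these groups have degree at most $d$ on $A'$, and $\Lambda_N$ has degree at most $d-1$ on $A'$. By induction, $\cro_{A'}H_k(\Lambda_N)=0$.

For any $s$ and $t$, the set $U=A'\setminus(E_s\cup E_t)$ has more than $D(d,k-1)$ elements. By induction, Lemma~\ref{lem:step} applies to $\Lambda_{t-1}$, $E_t$, and $U$. Applying the idempotent for $A'\setminus E_s$ to the resulting surjections and composing them, we see that
\begin{equation}\label{eq:onto}
\cro_{A'\setminus E_s}H_k(\Lambda)\to\cro_{A'\setminus E_s}H_k(\Lambda_t)\quad\text{is surjective for all $s$ and $t$.}
\end{equation}

Suppose that $x\in\cro_{A'}H_k(\Lambda)$ maps to zero in $H_k(\Lambda_t)$ for some $t\geq1$. By Lemma~\ref{lem:step}, its image in $H_k(\Lambda_{t-1})$ lies in $I(K_{E_t})\cro_{A'\setminus E_t}H_k(\Lambda_{t-1})$. By \eqref{eq:onto}, this is also the image of some $y\in I(K_{E_t})\cro_{A'\setminus E_t}H_k(\Lambda)$. Then $x-y$ lies in $\cro_{A'}H_k(\Lambda)$ and maps to zero in $H_k(\Lambda_{t-1})$. Descending from $t=N$ to $t=0$ proves \eqref{eq:extract}.

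Since $|A|-(2k-1)d>g$, we may apply \eqref{eq:extract} $2k$ times in succession. This writes $\cro_AH_k(\Lambda)$ as a sum of submodules
\[
I(K_{E'_1})\cdots I(K_{E'_{2k}})\cro_{A''}H_k(\Lambda),
\]
where the $E'_i$ are disjoint $d$-element subsets of $A$ and $A''$ is the rest of $A$. The set $A''$ has more than $g-d$ elements, so it contains some $j$. The sequence $E'_1,\dots,E'_{2k},\{j\}$ is triangular because $\Lambda$ has degree at most $d$ on $A$. By Theorem~\ref{thm:ann}, each of these submodules is zero.
\end{proof}

\section{Lower bounds from double covers}\label{sec:lower}

It remains to prove Theorem~\ref{thm:lower}. A Brunnian braid in $\Gamma_n$ defines a class in $\oH_1(\Gamma_n;\CC)$, and our task is to detect such classes. Kordek--Margalit \cite[Section 2]{KM} detect classes in $H_1(\B_n[4])$ by lifting braids to a double cover of the disk. We follow their lift with a forgetful map, which allows the construction to be repeated.

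\subsection{Lifting and forgetting}
For a group $G$, let $\Phi G$ be the subgroup generated by all squares, and let $\Phi^\ell$ be the $\ell$th iterate of $\Phi$. Any homomorphism $G\to G'$ takes $\Phi^\ell G$ into $\Phi^\ell G'$. If $G$ is finitely generated, then $\Phi^\ell G$ has finite index. We have $\Phi\PB_n=\B_n[4]$.

Let $n\geq3$, and consider the double cover of $\D_n$ branched at the $n$th marked point. It is a disk with $2n-1$ marked points. Each pure braid has a unique lift that fixes the boundary pointwise. This lift preserves the fiber over each marked point, so elements of $\Phi\PB_n$ have pure lifts. The subdisk that supports $\PB_{n-1}$ has two preimages, $\D'$ and $\D''$. Lifting, and then forgetting all marked points outside $\D'$, defines a homomorphism
\[
\psi:\Phi\PB_n\to\PB_{n-1}.
\]

\begin{lemma}\label{lem:psi}
The map $\psi$ has the following properties.
\begin{enumerate}
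\item For $j<n$ it takes $K_j\cap\Phi\PB_n$ into $K_j$.
\item If $\beta\in\Br_{n-1}\cap\Phi\PB_{n-1}$, then $[\beta,T_{n-1,n}]$ is Brunnian and $\psi([\beta,T_{n-1,n}])=\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a braid becomes trivial when the $j$th point is forgotten, then its lift becomes trivial when both preimages of that point are forgotten. This gives (1).

For (2), write $T=T_{n-1,n}$. The commutator is Brunnian because $e_j(\beta)=1$ for $j<n$ and $e_n(T)=1$. The lift of $\beta$ consists of a copy of $\beta$ on each of $\D'$ and $\D''$, so $\psi(\beta)=\beta$. The lift $\widetilde T$ of $T$ interchanges the two preimages of the point $n-1$ and fixes all other marked points. The lift of $T\beta T^{-1}$ consists of a Brunnian braid on each of $\widetilde T(\D')$ and $\widetilde T(\D'')$. The first of these disks contains a forgotten preimage of $n-1$, and the second contains a forgotten preimage of $1$. Hence $\psi(T\beta T^{-1})=1$, and (2) follows.
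\end{proof}

\subsection{The examples}
Products take us from first homology to higher homology.

\begin{lemma}\label{lem:prod}
If $\Gamma$ is a family and $\oH_1(\Gamma_a;\CC)\neq0$, then $\oH_k(\Gamma_{ak};\CC)\neq0$ for all $k\geq1$.
\end{lemma}

\begin{proof}
Placing braids side by side gives a homomorphism $(\Gamma_a)^k\to\Gamma_{ak}$. It is compatible with the $e_j$, and deleting strands gives it a left inverse. So it takes the $k$-fold cross product of a nonzero class in $\oH_1(\Gamma_a;\CC)$ to a nonzero class in $\oH_k(\Gamma_{ak};\CC)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
We treat the three statements in turn.

For (1), let $d\geq2$ and define
\[
\Gamma^d_n=\Phi^{d-1}\PB_n\cdot\prod_{|E|=d+1}K_E .
\]
This is a finite-index family of degree at most $d$. Since $K_E\leqslant[\PB_n,\PB_n]$ for $|E|\geq3$, we have $\Gamma_n^d\leqslant\Gamma^2_n=\B_n[4]$. By Lemma~\ref{lem:psi}(1), the map $\psi$ takes $\Gamma^d_n$ into $\Gamma^{d-1}_{n-1}$ for $d\geq3$.

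The braid $\beta_4=[T_{14},[T_{23},T_{12}^2]]$ is Brunnian, and by \cite[Proposition 4.1]{KM} its class in $H_1(\B_4[4];\CC)$ is nonzero. Set $\beta_n=[\beta_{n-1},T_{n-1,n}]$ for $n\geq5$. By Lemma~\ref{lem:psi}(2), the braid $\beta_{d+2}$ is Brunnian, so it lies in $\Gamma^d_{d+2}$. The same lemma shows that the iterate $\psi^{d-2}:\Gamma^d_{d+2}\to\B_4[4]$ sends it to $\beta_4$. Thus $\oH_1(\Gamma^d_{d+2};\CC)\neq0$. Statement (1) now follows from Lemmas~\ref{lem:prod} and~\ref{lem:mult}.

For (2), let $n=2d$ and let $\beta$ be the iterated commutator $[T_{1n},[T_{2n},[\dots,T_{n-1,n}]]]$, with $\beta=T_{12}$ if $d=1$. It is Brunnian and lies in $\gamma_{2d-1}\PB_n\leqslant\gamma_d\PB_n$. As a commutator of distinct free generators of $K_n$, it has infinite order modulo $\gamma_{2d}K_n$. Falk--Randell \cite{FR} proved that $K_n\cap\gamma_i\PB_n=\gamma_iK_n$ for all $i$. So $\beta$ has infinite order modulo $\gamma_{2d}\PB_n$, which contains the commutator subgroup of $\gamma_d\PB_n$. Therefore $\oH_1(\gamma_d\PB_{2d};\CC)\neq0$. Statement (2) follows from Lemma~\ref{lem:prod}, since $\oH_k(\Gamma_n;\CC)=\oH_k(\Gamma_n;\ZZ)\otimes\CC$ for any family.

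For (3), let $\Gamma_n$ be generated by the groups $\Phi^{m(D)}\PMod(D)$. Here $D$ ranges over all subdisks of $\D_n$, the number of marked points in $D$ is $m(D)$, and $\PMod(D)$ is the group of pure braids supported in $D$. The group $\Gamma_n$ is normal in $\B_n$, and $\Phi^n\PB_n\leqslant\Gamma_n\leqslant\Phi\PB_n$. Neither deleting a strand nor inserting a trivial one increases $m(D)$. So $\Gamma$ is a finite-index family.

We claim that $\psi(\Gamma_n)\leqslant\Gamma_{n-1}$. Let $D$ have $m\geq2$ marked points. If $D$ contains the branch point, then its preimage is a disk $\widetilde D$ in which $m-1$ marked points are retained. The map $\psi$ takes $\Phi\PMod(D)$ into $\PMod(\widetilde D)$, and so it takes $\Phi^m\PMod(D)$ into $\Phi^{m-1}\PMod(\widetilde D)$. Otherwise the preimage of $D$ is a pair of disks $D_1$ and $D_2$, each with at most $m$ retained points. In this case lifting and forgetting is defined on all of $\PMod(D)$. So $\psi$ takes $\Phi^m\PMod(D)$ into $\Phi^m\PMod(D_1)\times\Phi^m\PMod(D_2)$. This proves the claim.

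Now set $\alpha_2=T_{12}^4$, a generator of $\Gamma_2\cong\ZZ$, and set $\alpha_n=[\alpha_{n-1},T_{n-1,n}]\in\Gamma_n$. By Lemma~\ref{lem:psi}(2), the braid $\alpha_n$ is Brunnian and $\psi^{n-2}:\Gamma_n\to\Gamma_2$ sends it to $\alpha_2$. So $\oH_1(\Gamma_n;\CC)\neq0$ for every $n\geq2$. The bound $\dim H_1(\Gamma_n;\CC)\geq2^n-n-1$ follows from \eqref{eq:split}, and the failure of uniform representation stability follows from Lemma~\ref{lem:mult}.
\end{proof}

\end{document}
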